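\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Short Proofs of Quantum Time-Space Tradeoffs\\ for Matrix Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beame, Kornerup, and Whitmeyer proved that quantum circuits with $S$ qubits need time $\Omega(n^2\log d/S)$ to multiply a vector by a fixed rigid matrix, and time $\Omega(n^3\sqrt{\log d/S})$ to multiply two matrices, when the entries come from any $d$-element subset of a field. We give short, self-contained proofs of both theorems at full strength, including the dependence on $d$, the small success probabilities, and adaptive output schedules.

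Both follow from one inequality, which says that a low-degree function has little of its mass on the solutions of a rigid linear system. To prove it we choose linearly independent columns at random, average over the corresponding variables, and apply Cauchy--Schwarz. No recording queries, buckets, or concentration bounds are needed.

We also shorten the proof of their $\Omega(n^{2.5}/S^{1/4})$ bound for Boolean matrix multiplication, replacing its coloring algorithm by a random assignment.
\end{abstract}

\section{Introduction}

An algorithm that multiplies matrices in a small memory has to read its input many times. Yesha~\cite{Yes84} and Abrahamson~\cite{Abr91} made this precise for classical computation, using the method of Borodin and Cook~\cite{BC82}. One cuts the computation into short slices and shows that a slice is exponentially unlikely to produce many correct output values. For a matrix-vector product $Ax$ with rigid $A$, the reason is simple. Among the columns of $A$ whose variables the slice did not read, $r$ are linearly independent on the rows that it answers. At most one of the $d^r$ settings of those $r$ variables makes its answers correct.

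Klauck, \v{S}palek, and de Wolf~\cite{KSdW07} carried the slicing method over to quantum circuits. A quantum slice, however, has no definite set of unread variables. Beame, Kornerup, and Whitmeyer~\cite{BKW} overcame this and proved Abrahamson's tradeoffs for quantum circuits. They expand the state in the recording query basis~\cite{Zha19,HM21}, sort the basis states into buckets that share a set of unread variables, and pay for the number of buckets through the triangle inequality. Matrix multiplication takes a second and longer argument, which splits the state according to its heavily queried rows and columns and then chooses buckets recursively from the amplitudes.

The simplest earlier proof that we know is due to Beame, Holman, and Kornerup~\cite[Section~6.1]{BHK26}. They bound quantum success probabilities by a general noise stability theorem, and then estimate how often independent noise on $x$ preserves $k$ values of $Ax$. Their result recovers the matrix-vector tradeoff for constant $d$. It lacks the factor $\log d$ and does not include matrix multiplication.

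\paragraph{Our linear algebra proofs}
The main theorem of~\cite{BKW} is the matrix-vector tradeoff, from which most of their other bounds follow by reductions. We prove it (Theorem~\ref{thm:matvec}) together with its companion for matrix multiplication (Theorem~\ref{thm:matmul}).

The idea is to \emph{guess} the unread columns. Pick $r$ columns in turn, each uniformly among those outside the span of the earlier picks. Rigidity says that there are always more than $h$ candidates, so the guess avoids any fixed set of $\alpha h$ columns with probability at least $(1-\alpha)^r$. By Parseval's identity, this factor is all that the classical bound $d^{-r}$ loses against $\alpha h$ quantum queries. The guessed columns are always independent, so there is no low-rank event to bound and no noise rate to tune. Table~\ref{tab} compares the resulting estimate with the earlier ones.

Matrix multiplication then needs no further quantum argument. Once one factor is fixed, at least half of any claimed outputs form a block-diagonal linear system in the other factor, and the same inequality applies to that system.

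\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Source & Queries & Probability of $k$ correct values of $Ax$\\
\midrule
Bucketing~\cite{BKW} & $\alpha h$ & $\ceil{h/(ck)}^2\,(4^{H_2(\alpha)}/d^{1-\alpha})^{ck}$\\
Noise operator~\cite{BHK26} & $h/32$ & $3\cdot 2^{-ck/4}$, for $k\le h/32$\\
Lemma~\ref{lem:matvec} & $\alpha h$ & $((1-\alpha)d)^{-\ceil{ck}}$\\
\bottomrule
\end{tabular}
\caption{Upper bounds for a $(k,h,c)$-rigid matrix $A$. Here $H_2$ is the binary entropy.}
\label{tab}
\end{table}

Several ingredients are borrowed. The degree bound on amplitudes is the polynomial method of Beals et al.~\cite{BBC01}. The use of independent columns is Abrahamson's, and it is also how~\cite{BKW} bound a single bucket. Bounding success probability by stability under resampling is the approach of~\cite{BHK26}, and our proof can be read as a version of it in which the noise is adapted to the claimed outputs. What we add is this choice of resampled set and the direct reduction of matrix multiplication to one linear system.

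\paragraph{A shorter proof for Boolean matrix multiplication}
The Boolean bound of~\cite{BKW} combines the strong direct product theorem of~\cite{KSdW07} with an embedding of disjoint ORs, found by an iterative coloring algorithm. In Section~\ref{sec:boolean} we keep the direct product theorem and find the embedding by linearity of expectation. That section is the only place where we rely on an earlier lower bound.

\section{Preliminaries}

Throughout, $D$ is a subset of a field $\F$ of finite size $d\ge2$, and logarithms are to base 2. We write $A_U$ for the submatrix formed by the rows of $A$ indexed by $U$.

\begin{definition}
Let $1\le g\le m$, $0<h<n$, and $0<c\le 1$. An $m\times n$ matrix $A$ is \emph{$(g,h,c)$-rigid} if, whenever $|U|\le g$, deleting at most $h$ columns from $A_U$ leaves rank at least $c|U|$. We omit $c$ when it is 1.
\end{definition}

The following version of~\cite[Lemma~4.3]{Abr91} is needed only for matrix multiplication. Fix $\gamma=1/20$.

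\begin{proposition}\label{prop:rigid}
For $n\ge20$, a uniform matrix in $D^{n\times n}$ is $(\gamma n,\gamma n)$-rigid except with probability at most $2^{-0.3n}$.
\end{proposition}

\begin{proof}
Let $q=\floor{\gamma n}$. It suffices that every $q\times(n-q)$ submatrix have independent rows. The points of an $i$-dimensional subspace are determined by some $i$ coordinates, so at most $d^i$ of them lie in $D^{n-q}$. Hence a given submatrix fails with probability at most $\sum_{i<q}d^{i-(n-q)}\le 2^{-0.9n}$. There are $\binom nq^2\le 2^{2H_2(\gamma)n}\le2^{0.6n}$ submatrices.
\end{proof}

\subsection{Time-space tradeoffs for multi-output functions}

\paragraph{Space-bounded quantum circuits}
We use the model of~\cite{BKW}. Fix a bijection $\nu:D\to\Z_d$ and a primitive $d$-th root of unity $\omega\in\mathbb{C}$. A query to $x\in D^N$ acts by
\[
\ket{i,p,w}\longmapsto\omega^{p\,\nu(x_i)}\ket{i,p,w},\qquad i\in[N],\ p\in\Z_d.
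\]
A circuit for $F:D^N\to R^m$ is a sequence of layers. Each layer makes a query and then performs input-independent unitaries and measurements. Depending on the outcomes, it may write one pair $(j,y_j)\in[m]\times R$ on a write-only tape. The \emph{time} $T$ is the number of layers. The \emph{space} $S$ is the largest number of qubits handed from one layer to the next. These include the registers $i$ and $p$ of the next query, so
\[
2^S\ge Nd.
\]
(The proofs in~\cite{BKW} use both $S\ge\log N$ and, when rounding their parameter $k$, $S=\Omega(\log d)$.)

A circuit, or a slice of one, \emph{produces $k$ correct values} if it writes pairs for at least $k$ distinct positions and all its pairs agree with $F(x)$. A circuit \emph{succeeds} if it produces $m$ correct values, which requires $T\ge m$. Outside Section~\ref{sec:boolean}, probabilities are over a uniform input as well as the measurements. The lower bounds therefore also hold for worst-case success probability.

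\paragraph{The Borodin--Cook method}
Every $S$-qubit density matrix $\rho$ satisfies
\begin{equation}\label{eq:mixed}
\rho\preceq I=2^S\cdot(I/2^S).
\end{equation}
So if we start a slice in the maximally mixed state instead of its true, input-dependent state, every event retains at least a $2^{-S}$ fraction of its probability~\cite{Aar05,KSdW07}. This gives the usual slicing argument~\cite{BC82,KSdW07}, which we state once for both of our applications.

\begin{proposition}\label{prop:slice}
Let $Y\subseteq D^N$, $k\in[m]$, and $t>0$. Suppose that for every circuit with at most $t$ queries and any amount of space,
\[
\Pr[x\in Y\text{ and the circuit produces $k$ correct values}]\le\varepsilon.
\]
If a circuit with time $T$ and space $S$ has $\sigma:=\Pr[x\in Y\text{ and it succeeds}]>t\,2^S\varepsilon$, then $T\ge tm/(4k)$.
\end{proposition}

\begin{proof}
Suppose that $T<tm/(4k)$. Since $T\ge m$, we have $t\ge1$, and so $T\le\floor{t}L$ for $L=\floor{m/k}$. Cut the circuit into $L$ slices of at most $t$ layers each, and let $P$ count the slices that produce $k$ correct values. By~\eqref{eq:mixed}, $\E[P\,\one_Y(x)]\le L\,2^S\varepsilon$. On a successful run $Lk\le m\le L(k-1)+tP$, so $P\ge L/t$. Thus $\sigma L/t\le L\,2^S\varepsilon$, a contradiction.
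\end{proof}

\subsection{Amplitudes have low degree}

For functions $D^N\to\mathbb{C}$, let $\langle u,f\rangle=\E_x\overline{u(x)}f(x)$ and $\norm f^2=\langle f,f\rangle$. The functions $\chi_z(x)=\omega^{\sum_i z_i\nu(x_i)}$, for $z\in\Z_d^N$, form an orthonormal basis, and we write $f=\sum_z\hat f(z)\chi_z$. This basis need not bear any relation to the arithmetic of $\F$. Let $|z|$ be the number of nonzero coordinates of $z$. We say that $f$ has \emph{degree at most $t$} if $\hat f(z)=0$ whenever $|z|>t$. Fixing some of the variables does not increase the degree.

The polynomial method~\cite{BBC01} reduces the analysis of a slice to a question about one function.

\begin{proposition}\label{prop:poly}
Let $Y\subseteq D^N$. Suppose that $\norm{\one_Xf}^2\le\varepsilon\norm f^2$ for every $f$ of degree at most $t$ and every set $X$ of the form $\{x\in Y: F(x)|_U=y\}$ with $|U|=k$ and $y\in R^U$. Then for every circuit with at most $t$ queries,
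\[
\Pr[x\in Y\text{ and the circuit produces $k$ correct values}]\le\varepsilon.
\]
\end{proposition}

\begin{proof}
Defer all measurements, so that the final state is $\sum_v f_v(x)\ket v$ and the basis state $v$ determines the tape. The amplitudes start as constants. A unitary takes linear combinations of them, and a query multiplies each by some $\chi_z$ with $|z|\le1$. So every $f_v$ has degree at most $t$. For each $v$ whose tape has $k$ distinct positions, choose $k$ such pairs and let $X_v$ be the set of inputs in $Y$ on which they are correct. For other $v$ let $X_v=\varnothing$. The probability in question is at most $\sum_v\norm{\one_{X_v}f_v}^2\le\varepsilon\sum_v\norm{f_v}^2=\varepsilon$.
\end{proof}

\section{Quantum matrix-vector products}

\begin{theorem}\label{thm:matvec}
Let $A\in\F^{m\times n}$ be $(g,h,c)$-rigid. If a quantum circuit with time $T$ and space $S\le\frac c7\,g\log d$ computes $Ax$ for $x\in D^n$ with success probability greater than $2^{-S}$, then
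\[
T\ge\frac{c}{112}\cdot\frac{mh\log d}{S}.
\]
\end{theorem}

This contains the theorem of~\cite{BKW}, which also assumes that $m\le n^r$ for a constant $r$, that $d\le n^n$, and that $S<\frac{c}{6(r+6)}g\log d$. The constant from their proof is likewise proportional to $c$. Theorem~\ref{thm:matvec} follows from a bound on circuits with few queries, proved in Section~\ref{sec:key}.

\begin{lemma}\label{lem:matvec}
Let $A$ be $(k,h,c)$-rigid and let $0\le\alpha<1$. A quantum circuit with at most $\alpha h$ queries produces $k$ correct values of $Ax$ with probability at most $((1-\alpha)d)^{-\ceil{ck}}$.
\end{lemma}

We always take $\alpha=1/4$, for which $(1-\alpha)d\ge\sqrt d$.

\begin{proof}[Proof of Theorem~\ref{thm:matvec} from Lemma~\ref{lem:matvec}]
Let $t=h/4$ and $k=\ceil{6S/(c\log d)}$. Since $2^S\ge nd$, we have $t\le2^S$ and $k\le7S/(c\log d)\le g$. By Lemma~\ref{lem:matvec}, the hypothesis of Proposition~\ref{prop:slice} holds with $Y=D^n$ and $\varepsilon=d^{-ck/2}\le2^{-3S}$. The success probability exceeds $2^{-S}\ge t\,2^S\varepsilon$, so $T\ge mh/(16k)\ge cmh\log d/(112S)$.
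\end{proof}

\subsection{Success probability with few queries}\label{sec:key}

The next inequality replaces both bucketing arguments of~\cite{BKW}.

\begin{lemma}\label{lem:key}
Let $h>0$, let $0\le\alpha<1$, and let $r$ be a positive integer. Let $M$ be a matrix over $\F$ with $N$ columns such that deleting at most $h$ columns always leaves rank at least $r$. Then for every set $X=\{x\in D^N:Mx=y\}$ and every $f:D^N\to\mathbb{C}$ of degree at most $\alpha h$,
\[
\norm{\one_Xf}^2\le((1-\alpha)d)^{-r}\,\norm f^2.
\]
\end{lemma}

\begin{proof}
Choose a set $W\subseteq[N]$ of $r$ columns one at a time, each uniformly among the columns outside the span of those already chosen. Every step has more than $h$ candidates, because deleting the candidates leaves rank less than $r$. If $|z|\le\alpha h$, each step therefore misses the support of $z$ with conditional probability at least $1-\alpha$, and
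\begin{equation}\label{eq:miss}
\Pr_W[z|_W=0]\ge(1-\alpha)^r.
\end{equation}

Let $u=\one_Xf$, and let $u_W$ be the function on $D^N$ obtained by averaging $u$ over the variables in $W$. The columns in $W$ are independent, so each setting of the other variables has at most one extension in $X$. Averaging thus replaces a single value $a$ and $d^r-1$ zeros by $d^r$ copies of $a/d^r$. Hence $\norm{u_W}^2=d^{-r}\norm u^2$ for every $W$.

Averaging also fixes $\chi_z$ if $z|_W=0$ and sends it to zero otherwise. By Parseval's identity and~\eqref{eq:miss},
\[
d^{-r}\norm u^2=\E_W\norm{u_W}^2=\sum_z\Pr_W[z|_W=0]\,|\hat u(z)|^2\ge(1-\alpha)^r\sum_{|z|\le\alpha h}|\hat u(z)|^2.
\]
Since $f$ has degree at most $\alpha h$, Cauchy--Schwarz now gives
\[
\norm u^2=\langle u,f\rangle=\sum_{|z|\le\alpha h}\overline{\hat u(z)}\,\hat f(z)\le((1-\alpha)d)^{-r/2}\,\norm u\,\norm f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matvec}]
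For each set $U$ of $k$ rows, Lemma~\ref{lem:key} applies to $M=A_U$ with $r=\ceil{ck}$. Now use Proposition~\ref{prop:poly} with $Y=D^n$.
\end{proof}

The tradeoffs in~\cite{BKW} for the discrete Fourier transform, convolution, integer multiplication, triple products, cubing, inversion, and linear systems are derived from Theorem~\ref{thm:matvec} by Abrahamson's classical reductions. We do not repeat those here.

\section{Quantum matrix multiplication}

\begin{theorem}\label{thm:matmul}
If a quantum circuit with time $T$ and space $S$ computes $AB$ for $A,B\in D^{n\times n}$ with success probability greater than $1/T$, then $T=\Omega(n^3\sqrt{\log d/S})$.
\end{theorem}

Let $Y$ be the set of pairs $(A,B)$ for which both $A$ and $B^{\mathsf T}$ are $(\gamma n,\gamma n)$-rigid. The bound on circuits with few queries now reads as follows.

\begin{lemma}\label{lem:matmul}
Let $s\le\gamma n$ be a positive integer. For a quantum circuit with at most $\gamma ns/16$ queries, the probability that $(A,B)\in Y$ and the circuit produces $s^2$ correct values of $AB$ is at most $d^{-s^2/8}$.
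\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:matmul} from Lemma~\ref{lem:matmul}]
Let $s=\ceil{\sqrt{32S/\log d}}$. Since $2^S\ge2n^2d$, we have $s\le7\sqrt{S/\log d}$, so it suffices to show that $T=\Omega(n^3/s)$. As $T\ge n^2$, we may assume that $n$ is large and $s\le\gamma n$. We may also assume that $T\le n^3$.

Apply Proposition~\ref{prop:slice} with $k=s^2$, $t=\gamma ns/16\le2^S$, and $\varepsilon=d^{-s^2/8}\le2^{-4S}$. By Proposition~\ref{prop:rigid},
\[
\sigma>n^{-3}-2\cdot2^{-0.3n}>n^{-4}\ge2^{-2S}\ge t\,2^S\varepsilon.
\]
Therefore $T\ge tn^2/(4s^2)=\gamma n^3/(64s)$.
\end{proof}

\subsection{Success probability with few queries}

The proofs in~\cite{Abr91,BKW} classify rows and columns by how often they are queried, which varies across a superposition. We classify them by how many outputs they contain, which is fixed once we have applied Proposition~\ref{prop:poly}.

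\begin{proof}[Proof of Lemma~\ref{lem:matmul}]
Let $h=\gamma ns/4$. Fix a function $f(A,B)$ of degree at most $h/4$ and claimed values at a set $G$ of $s^2$ positions. Let $X$ be the set of pairs in $Y$ whose product has these values. By Proposition~\ref{prop:poly}, it suffices to show that $\norm{\one_Xf}^2\le d^{-s^2/8}\norm f^2$.

Fewer than $s$ columns contain more than $s$ positions of $G$. The part of $G$ inside these columns has at most $s$ positions per row, and the rest has at most $s$ per column. Let $G'$ be the larger part, so that $|G'|\ge s^2/2$. The map $(A,B)\mapsto(B^{\mathsf T},A^{\mathsf T})$ transposes the product and preserves both $Y$ and degree. So we may assume that $G'$ has at most $s$ positions per column.

Fix a $(\gamma n,\gamma n)$-rigid $A$. The claims at $G'$ form a linear system in the $n^2$ entries of $B$. Its matrix $M$ is block diagonal: the block for column $j$ of $B$ is $A_{U_j}$, where $U_j=\{i:(i,j)\in G'\}$ has size at most $s\le\gamma n$. Delete at most $h$ columns of $M$. At most $s/4$ blocks lose more than $\gamma n$ columns, and these blocks hold at most $s^2/4$ rows. Every other block keeps full row rank by rigidity, so the rank is still at least $s^2/2-s^2/4=s^2/4$.

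Lemma~\ref{lem:key}, applied to $f(A,\cdot)$ with $\alpha=1/4$ and $r=\ceil{s^2/4}$, gives
\[
\E_B\big[\one_X(A,B)\,|f(A,B)|^2\big]\le d^{-s^2/8}\;\E_B|f(A,B)|^2.
\]
If $A$ is not rigid, the left side is zero. Averaging over $A$ completes the proof.
\end{proof}

\section{Quantum tradeoffs for Boolean matrix multiplication}\label{sec:boolean}

Write $A\bullet B$ for the AND-OR product of $A,B\in\{0,1\}^{n\times n}$. As in~\cite{KSdW07,BKW}, circuits in this section are \emph{output-oblivious}: the position written by each layer, if any, is fixed in advance.

\begin{theorem}\label{thm:boolean}
If an output-oblivious quantum circuit with time $T$ and space $S$ computes $A\bullet B$ with probability greater than $2^{-S}$ on every input, then $T=\Omega(n^{2.5}/S^{1/4})$.
\end{theorem}

Let $\mathrm{OR}_b^k$ denote the problem of computing the ORs of $k$ disjoint sets of $b$ bits. We use the same direct product theorem as~\cite{BKW}, together with an embedding lemma.

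\begin{proposition}[{\cite[Theorem~14]{KSdW07}}]\label{prop:sdpt}
There are constants $\beta,\delta>0$ such that every quantum algorithm for $\mathrm{OR}_b^k$ with at most $\beta k\sqrt b$ queries has worst-case success probability at most $2^{-\delta k}$.
\end{proposition}

\begin{lemma}\label{lem:embed}
Let $s\le n/3$ be a positive integer, let $b=\floor{n/(3s)}$, and let $G$ be a set of $s^2$ positions. One can fix entries of $A$ and $B$ so that some $k\ge s^2/2$ of the outputs of $A\bullet B$ in $G$ compute $\mathrm{OR}_b^k$ on the remaining entries.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:boolean} from Lemma~\ref{lem:embed}]
Let $s=\ceil{\sqrt{4S/\delta}}$. If $s>n/3$, then $T\ge n^2$ suffices. Otherwise let $t=\beta s^2\sqrt b/2$. We show that $T\ge tn^2/(4s^2)=\beta n^2\sqrt b/8$, which is $\Omega(n^{2.5}/S^{1/4})$.

If not, then as in Proposition~\ref{prop:slice} the circuit can be cut into $\floor{n^2/s^2}$ slices of at most $t$ layers. One of them writes every position in some fixed set $G$ of size $s^2$. Restrict the input by Lemma~\ref{lem:embed}, and start this slice in the maximally mixed state. By~\eqref{eq:mixed}, it solves every instance of $\mathrm{OR}_b^k$ with probability greater than $2^{-2S}\ge2^{-\delta k}$, using at most $t\le\beta k\sqrt b$ queries. This contradicts Proposition~\ref{prop:sdpt}.
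\end{proof}

Our embedding pairs all-ones blocks with free blocks, as in~\cite{KSdW07,BKW}. The difference is that we assign the blocks at random.

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Take $3s$ disjoint blocks of $b$ indices from $[n]$. Call $s$ of them \emph{private} and the other $2s$ \emph{shared}. Call a row \emph{heavy} if it contains more than $s$ positions of $G$, and \emph{light} otherwise. There are fewer than $s$ heavy rows, so each heavy row $i$ can have its own private block $P_i$. Give each column $j$ an independent, uniformly random shared block $Q_j$.

Keep $(i,j)\in G$ if row $i$ is heavy, or if $Q_j\ne Q_{j'}$ for every other $(i,j')\in G$. Each position is kept with probability at least $1-s/(2s)=1/2$. Fix an assignment that keeps at least half of $G$.

Set $A_{i,P_i}$ to all ones for each heavy $i$, and $B_{Q_j,j}$ to all ones for each $j$. For each kept $(i,j)$, leave $B_{P_i,j}$ free if $i$ is heavy, and leave $A_{i,Q_j}$ free if $i$ is light. Set all other entries to zero. By the rule for keeping positions, the free sets are disjoint.

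Consider a kept $(i,j)$. If $i$ is heavy, row $i$ of $A$ is the indicator of $P_i$, so the output is the OR of $B_{P_i,j}$. If $i$ is light, row $i$ of $A$ vanishes outside the shared blocks. On those blocks, column $j$ of $B$ is the indicator of $Q_j$, so the output is the OR of $A_{i,Q_j}$.
\end{proof}

\end{document}
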